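\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\Y{\mathcal{Y}}
\def\F{\mathcal{F}}
\def\R{\mathcal{R}}
\def\wV{\widetilde{V}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Extending unitary representations]{Extending unitary representations from subgroups of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a torsion-free hyperbolic group, and let $g_1,g_2,\dots$ generate representatives for the conjugacy classes of maximal cyclic subgroups. Given any unitary operators $U_i$ whose spectrum is the whole circle, there is a single unitary representation $V$ of $G$ such that $V(g_i)$ is unitarily equivalent to $U_i$ for every $i$. The same method gives a Dehn filling theorem for unitary representations. In particular, every representation of an infinite hyperbolically embedded subgroup which weakly contains the regular representation extends to the ambient group on the same Hilbert space.
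\end{abstract}

\maketitle

\section{Introduction}

An imprimitivity theorem recognises the representations which are induced. Nonabelian duality exchanges induction and restriction, so imprimitivity theorems for coactions bear on the \emph{extension problem}: which unitary representations of a subgroup $H$ are restrictions of unitary representations of $G$ on the same Hilbert space? Mansfield's imprimitivity theorem \cite{man} was carried over to non-normal subgroups by an Huef and Raeburn \cite{aHR}, who went on to study this problem. For normal $H$ they identified the obstruction as a twisted action of $G/H$ \cite{aHR2}. For general $H$, they and Kaliszewski showed that a representation extends exactly when an associated representation of a crossed product by the homogeneous space $G/H$ is regular, and they proposed deciding when this happens as a test question for the theory \cite{aHKR} (see also \cite{aHKRW}).

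Subgroups which are far from normal present a difficulty of their own. If $H$ is a malnormal subgroup of a discrete group, then inducing a representation $U$ to $G$ and restricting back gives the direct sum of $U$ and a multiple of the regular representation, and there is no evident way to remove the second summand. One expects more trouble when representations of several subgroups are to be extended together. In finite dimensions, for example, the eigenvalues of unitaries $A$, $B$ and $AB$ obey an elaborate system of inequalities \cite{AW}.

Here we solve the extension problem for all the maximal cyclic subgroups of a torsion-free hyperbolic group \emph{simultaneously}, within the class of representations which weakly contain the regular representation. In such a representation every nontrivial element has spectrum $\T$, and Theorem~\ref{mainthm} says that there is no other constraint: the spectral measures and multiplicity functions can be prescribed independently on all the conjugacy classes of maximal cyclic subgroups. So there is a representation in which every element that is not a proper power is a bilateral shift of multiplicity one, and another in which every element is diagonalisable (Corollary~\ref{cor-examples}). As far as we know this is new even for free groups, and it applies equally to hyperbolic groups with property~(T). We then treat subgroups which need not be cyclic. If $H$ is infinite and hyperbolically embedded in an arbitrary countable group $G$, then every representation of $H$ which looks regular on a certain finite set extends to $G$ (Theorem~\ref{thm-filling}). Hence so does every representation which weakly contains the regular one (Corollary~\ref{cor-weak}).

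The closest earlier results we know are the group-theoretic Dehn filling theorems of Osin \cite{osin}, Groves and Manning \cite{GM}, and Dahmani, Guirardel and Osin \cite{DGO}. Their assertion that the filled subgroups embed is a special case of Theorem~\ref{thm-filling}. There are also extension theorems for quasi-cocycles \cite{HO} and for actions on metric spaces \cite{AHO}, but in the first the module already carries an action of $G$, and in the second the space is enlarged. Our proofs use no coactions. We deform the regular representation along disjoint walls in the Cayley graph, in the spirit of bending \cite{JM}. For Theorem~\ref{thm-filling} we keep the walls apart using the sharpened projections of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}.

Section~\ref{prelim} contains our conventions and the lemma which lets us make many deformations at once. Theorem~\ref{mainthm} is proved in Section~\ref{guts}. Section~\ref{embedded}, which is independent of Section~\ref{guts}, deals with hyperbolically embedded subgroups.

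\section{Preliminaries}\label{prelim}

Our groups are countable and discrete, and our Hilbert spaces are separable. To match the usual conventions for Cayley graphs, \emph{we write operators on the right}: $AB$ means first $A$, then $B$. Replacing $V(\gamma)$ by $V(\gamma^{-1})$ converts our representations into the usual ones, and does not affect the theorems.

For a set $X$, we denote by $\C[X]\subset\ell^2(X)$ the span of the point masses $\delta_x$. If $X$ is a right $G$-set, we put $\delta_x\rho(\gamma)=\delta_{x\gamma}$. A \emph{unitary} on an inner-product space $M$ is a surjective linear isometry, so a unitary on $\C[X]$ has finitely many nonzero entries in each row and column. A subspace $N$ of $M$ is \emph{complemented} if $M=N\oplus N^\perp$.

Let $S$ be a symmetric subset of $G$ containing $1$, and write $Z^{(n)}=ZS^n$ for a subset $Z$ of a right $G$-set. Let $X=G\times I$ be a disjoint union of copies of $G$, let $q:X\to G$ be the projection, and suppose that $q$ is injective on $Z\subset X$. For $s\in S$, a \emph{$Z$-perturbation of $\rho(s)$} is a unitary $A$ on $\ell^2(X)$ such that the matrix of $A-\rho(s)$ is supported in $Z\times Z$. We move this matrix to $q(Z)\times q(Z)$ and add it to the operator $\rho(s)$ on $\ell^2(G)$. The result is the \emph{transplant} $A^\flat$; it does not change if $Z$ is enlarged.

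Call a point $z\in X$ \emph{safe} if $z\in Z$ or $q(z)\notin q(Z)$. We write $vq$ for the push-forward of a vector $v$ on whose support $q$ has fibres of bounded size. Directly from the definition, for such $v$ we have
\begin{equation}\label{safe}
(vq)A^\flat=(vA)q\quad\text{if $v$ is supported on safe points.}
\end{equation}

\begin{lemma}\label{transplant}
Suppose that $r\geq2$ and that $q$ is injective on $Z^{(2r)}$. Let $k\leq r$, and let $A_j$ be a $Z$-perturbation of $\rho(s_j)$ for $1\leq j\leq k$. Then each $A_j^\flat$ is unitary. If $s_1\cdots s_k=1$ and $A_1\cdots A_k=1$, then $A_1^\flat\cdots A_k^\flat=1$.
\end{lemma}

\begin{proof}
We start with the last assertion. For $z\in Z^{(r)}$, the vectors $\delta_zA_1\cdots A_j$ are supported in $Z^{(2r)}$, all of whose points are safe. So \eqref{safe} shows that $A_1^\flat\cdots A_k^\flat$ fixes $\delta_{q(z)}$. If $x\notin q(Z^{(r)})$, then none of the points $xs_1\cdots s_j$ is in $q(Z)$, and the product sends $\delta_x$ to $\delta_{xs_1\cdots s_k}=\delta_x$. Since $(A^*)^\flat=(A^\flat)^*$, applying this to the relations $AA^*=A^*A=1$ gives unitarity.
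\end{proof}

From now until the end of Section~\ref{guts}, $G$ is a non-cyclic torsion-free hyperbolic group. We take for $S$ a finite generating set, write $|\gamma|$ for word length, and fix $r\geq 2$ such that the relations of length at most $r$ present $G$. The group acts on the left of its compactification $\overline G=G\cup\partial G$. Let $H_i=\langle g_i\rangle$ be representatives for the conjugacy classes of maximal cyclic subgroups. A \emph{line of type $i$} is a coset $xH_i$, and its \emph{ends} are the two points $xg_i^{\pm}=\lim_n xg_i^{\pm n}$ of $\partial G$. The countably many ends of lines are the \emph{rational points}. We use the following standard facts \cite{GH, BH}.
\begin{enumerate}
\item[(H1)] Suppose $x_n\to\xi\in\partial G$. If $|x_n^{-1}y_n|$ is bounded, or if $x_n$ lies on a geodesic from $1$ to $y_n$, then $y_n\to\xi$.
\item[(H2)] $g_i^{\pm n}z\to g_i^{\pm}$ uniformly for $z$ in compact subsets of $\overline G\setminus\{g_i^{\mp}\}$.
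\item[(H3)] Distinct lines have no end in common.
\item[(H4)] There are infinitely many lines of each type. Since they are disjoint and uniformly quasiconvex, each sequence of distinct lines of one type has a subsequence which converges uniformly to a single point of $\partial G$.
\end{enumerate}

The next lemma provides walls which cross one line and stay away from the ends of all the others.

\begin{lemma}\label{height}
Let $g=g_i$. There is a function $c=c_i:G\to\Z$ with $c(1)=0$ and $c(gx)=c(x)+1$ which has the following properties, where
\[
D=D_i=c^{-1}(0),\qquad W=W_i=\{x\in G:c(xs)\neq c(x)\text{ for some }s\in S\}.
\]
\begin{enumerate}
\item[(a)] $c$ is bounded on a subset of $G$ if and only if the closure of that subset misses $g^+$ and $g^-$.
\item[(b)] For each $\gamma\in G$ the function $x\mapsto c(x\gamma)-c(x)$ is bounded, and $c$ is bounded on the union of the geodesics from $1$ to points of $D$.
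\item[(c)] The closure of $W$ contains no rational points other than $g^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a continuous $\phi:\overline G\to[0,1]$ which is $0$ near $g^-$ and $1$ near $g^+$. By (H2), the sum
\[
f(z)=\sum_{n\in\Z}\big(\phi(g^nz)-\phi(g^n)\big)
\]
is locally finite on $\overline G\setminus\{g^\pm\}$. So $f$ is continuous there, with $f(1)=0$ and $f(gz)=f(z)+1$. As $z\to g^+$, the sum over $n\geq 0$ is bounded below and the sum over $n<0$ tends to $+\infty$. Similarly $f(z)\to-\infty$ as $z\to g^-$. Choose $t\in(0,1)$ such that $f+t$ is not an integer at any rational point, and put $c=\lfloor f+t\rfloor$. Then (a) holds. Also $c$ is constant near each rational point other than $g^\pm$, which with (H1) gives (c). In the first part of (b) we may assume that $x\in D$, and then both parts follow from (a) and (H1).
\end{proof}

Notice that $G$ is the disjoint union of the sets $g^nD$, and that $YW=xW$ for a line $Y=xH_i$.

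\section{The main theorem}\label{guts}

\begin{thm}\label{mainthm}
Suppose that $G$ is a non-cyclic torsion-free hyperbolic group, and that $\langle g_1\rangle,\langle g_2\rangle,\dots$ represent the conjugacy classes of maximal cyclic subgroups of $G$. For each $i$, let $U_i$ be a unitary operator on a separable Hilbert space $K_i$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] Every $U_i$ has spectrum $\T$.
\item[(b)] There is a unitary representation $V$ of $G$, weakly containing the regular representation, such that $V(g_i)$ is unitarily equivalent to $U_i$ for every $i$.
\end{enumerate}
\end{thm}

That (b) implies (a) is clear, because $\rho(g_i)$ has spectrum $\T$. For the converse, we keep the vector space $M=\C[G]$ and its right action, and change the inner product infinitely often. Each change makes a larger piece of $M$ look like $U_i$ for one value of $i$, without disturbing the pieces already arranged for the other values. To control this process we need good orthonormal bases for the intermediate inner products, and we begin by describing the representations which appear in those bases.

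Let $\Y$ be a finite set of lines, let $\Y_i$ consist of those of type $i$, and write $\C[\Y_i]$ for the span of the points on the lines in $\Y_i$. Put $X=G\times\Y$. We identify $\C[G\times\Y_i]$ with $\C[\Y_i]\otimes\C[D_i]$ by writing $\delta_y\otimes d$ for the point mass at $(yd,yH_i)$; then $(v\otimes d)q=v\rho(d)$. Given unitaries $T_i$ on $\C[\Y_i]$, the sum of the induced representations acts on $\C[X]$ by
\begin{equation}\label{induced}
(v\otimes d)\wV(\gamma)=vT_i^n\otimes d'\quad\text{where $d,d'\in D_i$ and $d\gamma=g_i^nd'$.}
\end{equation}
If every $T_i$ is $\rho(g_i)$, then $\wV=\rho$.

\begin{definition}\label{def-model}
Suppose that there is a set $Z=\bigcup_{Y\in\Y}Z_Y\times\{Y\}$ such that
\begin{enumerate}
\item[(M1)] $\wV(s)$ is a $Z$-perturbation of $\rho(s)$ for every $s\in S$;
\item[(M2)] the sets $Z_Y^{(2r)}$ have pairwise disjoint closures in $\overline G$, and the closure of $Z_Y$ contains no rational points other than ends of $Y$.
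\end{enumerate}
By Lemma~\ref{transplant} there is a unitary representation $V$ of $G$ on $M$ with $V(s)=\wV(s)^\flat$ for $s\in S$. We call $V$ a \emph{model}. A \emph{block of type $i$} for $V$ is a complemented $V(H_i)$-invariant subspace of $M$ which is supported on finitely many lines of type $i$.
\end{definition}

Every model has plenty of blocks of every type, including the types which played no part in its construction.

\begin{lemma}\label{blocks}
Let $V$ be a model and $\F$ a finite set of lines of type $i$. Then $\C[\F]$ is contained in a block of type $i$.
\end{lemma}

\begin{proof}
Write $g=g_i=s_1\cdots s_k$, and put $p_t=s_1\cdots s_t$ for $0\leq t\leq k$. The $H_i$-orbits in $X$ have the form $\ell=Q\times\{Y\}$, where $Q$ is a line of type $i$. Call $\ell$ \emph{active} if $Q^{(k)}$ meets $Z_Y$. Call an active orbit \emph{bad} if $Q\in\F$ or if $Q^{(k)}$ meets $Z_{Y'}$ for some $Y'\neq Y$, and \emph{good} otherwise. By (H4), (H1) and (M2) there are only finitely many bad orbits. If $\ell$ is good, then all points of $\ell^{(k)}$ are safe, and no other active orbit has the same image under $q$.

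For each type $j$ occurring in $\Y$, choose a representative $d\in D_j$ for each double coset $H_jdH_i$, omitting the double coset $H_i$ when $j=i$. For such a $d$ and a point $y$ on a line in $\Y_j$, we call the sequence
\[
u_n=(\delta_y\otimes d)\wV(g^n)\qquad(n\in\Z)
\]
a \emph{strand}. Write $dg^np_t=g_j^{a(n,t)}d_{n,t}$ with $d_{n,t}\in D_j$, so that
\begin{equation}\label{strand}
u_n\wV(p_t)=\delta_yT_j^{a(n,t)}\otimes d_{n,t}.
\end{equation}
The lines $dH_i$ and $H_j$ have no common end. Hence the $d_{n,0}$ are distinct, and by Lemma~\ref{height} the integers $a(n,t)$ are bounded for fixed $d$. It follows that the vectors in the strands form an orthonormal basis, in the algebraic sense, for the span of all the orbits except the finitely many orbits $Y\times\{Y\}$ with $Y\in\Y_i$.

Say that a strand \emph{visits} $\ell$ if, for some $n$ and $t$, the support of \eqref{strand} meets $\ell p_t$. The point $\delta_{y'}\otimes d_{n,t}$ lies in $\ell p_t$ precisely when $\ell$ is the orbit of $\delta_{y''}\otimes d$, where $y''=y'g_j^{-a(n,t)}$. Since $a(n,t)$ is bounded and $T_j$ has finite rows and columns, each strand visits finitely many orbits, and each orbit is visited by finitely many strands. On an inactive orbit we have $\wV(p_t)=\rho(p_t)$. So an inactive orbit, unless it is one of the exceptional orbits $Y\times\{Y\}$, is itself a strand, and by orthogonality no other strand visits it. The remaining strands, which we call active, therefore visit only active orbits.

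Let $R$ be the span of the active strands which visit no bad orbit. This omits only finitely many active strands. So $R$ is complemented and $\wV(H_i)$-invariant, is supported on good orbits, and contains $\C[\ell]$ for all but finitely many active orbits $\ell$. Applying \eqref{safe} $k$ times gives $(vq)V(g)=(v\wV(g))q$ for $v\in R$. Since $q$ is injective on the union of the good orbits, $Rq$ is a complemented $V(H_i)$-invariant subspace of $M$.

If a line $Q$ of type $i$ is not the image of an active orbit, then $V(g)=\rho(g)$ on $\C[Q]$. Add to $Rq$ all such $\C[Q]$ with $Q\notin\F$. The resulting subspace is complemented, invariant and orthogonal to $\C[\F]$, and it contains all but finitely many lines of type $i$. Its orthogonal complement is the required block.
\end{proof}

The central step is to show that we can change the inner product on a block almost at will, while leaving blocks of other types alone.

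\begin{lemma}\label{surgery}
Let $V$ be a model, let $N$ be a block of type $i$, and let $\Omega\subset G$ be the union of a finite set and finitely many lines of types other than $i$. There is a finite-dimensional subspace $L$ of $N$ with the following property. If $[\cdot,\cdot]$ is a $V(H_i)$-invariant inner product on $N$ which agrees with $\langle\cdot,\cdot\rangle$ on $L$, then there are a model $V'$ and a linear bijection $\Phi:M\to M$ such that
\begin{enumerate}
\item[(a)] $V(\gamma)\Phi=\Phi V'(\gamma)$ for all $\gamma\in G$;
\item[(b)] $\Phi$ is the identity on $\C[\Omega]$;
\item[(c)] $\Phi$ maps $(N,[\cdot,\cdot])$ isometrically onto $(N,\langle\cdot,\cdot\rangle)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $i$ from $g$, $c$, $D$, $W$ and $T$. Adding to $\Y_i$ a line $Y$, with $T=\rho(g)$ on $\C[Y]$ and $Z_Y=\emptyset$, does not change $V$. So we may assume that $N\subset\C[\Y_i]$. By Lemma~\ref{height} there is an integer $\kappa\geq1$ such that $|c(x\gamma)-c(x)|\leq\kappa$ whenever $|\gamma|\leq|g|$, and such that $|c|\leq\kappa$ on the geodesics from $1$ to points of $D$.

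For $Y\in\Y_i$, let $O_Y$ be the intersection with $G$ of a neighbourhood of the two ends of $Y$; for the other $Y\in\Y$, put $O_Y=\emptyset$. By (H1), (H3) and (M2), we can take these neighbourhoods so small that the sets $(Z_Y\cup O_Y)^{(2r)}$ have pairwise disjoint closures, and that $O_Y$ misses $\Omega$ and the other lines in $\Y_i$. Then the points of $O_Y\times\{Y\}$ are safe.

Call a point $y\in Y\in\Y_i$ \emph{deep} if $yD\subset O_Y$. By (H2), all but finitely many of these points are deep. Call $v\in\C[\Y_i]$ \emph{$T$-deep} if $vT^n$ is supported on deep points for $|n|\leq\kappa$. Applying \eqref{safe} and \eqref{induced} along geodesic words shows that, for $T$-deep $v$ and $d\in D$,
\begin{equation}\label{chart}
vV(d)=v\rho(d)\quad\text{and}\quad v\rho(d)V(\gamma)=vT^n\rho(d'),
\end{equation}
where $|\gamma|\leq|g|$ and $d\gamma=g^nd'$ with $d'\in D$. In particular, $vV(g^{\pm1})=vT^{\pm1}$.

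Only finitely many $\delta_y\in\C[\Y_i]$ fail to be $T$-deep. Let $L_0$ be the span of their projections on $N$, and for $m\geq 0$ put
\begin{gather*}
L_m=\sum_{|n|\leq m\kappa}L_0V(g^n),\qquad N_m=N\ominus L_m,\\
R_m=\sum_{d\in D}N_m\rho(d),\qquad M_m=R_m^\perp.
\end{gather*}
The vectors in $N_0$ are $T$-deep. For $|n|\leq\kappa$ we have $N_{m+1}V(g^n)\subset N_m$, and hence $T^n=V(g^n)$ on $N_1$. The map $(y,d)\mapsto yd$ is injective for deep $y$ and $d\in D$, so the sum defining $R_m$ is orthogonal and $M=M_m\oplus R_m$. When $d\neq1$ the point $yd$ lies on no line in $\Y_i$, so $L_m\subset M_m$. Also $\C[\Omega]\subset M_0$. For $|\gamma|\leq|g|$, \eqref{chart} gives $R_{m+1}V(\gamma^{-1})\subset R_m$, and therefore
\begin{equation}\label{levels}
M_mV(\gamma)\subset M_{m+1}\quad\text{for }|\gamma|\leq|g|.
\end{equation}

We take $L=L_5$. Given $[\cdot,\cdot]$, the Gram--Schmidt process provides an isometry $\Theta$ of $(N,[\cdot,\cdot])$ onto $(N,\langle\cdot,\cdot\rangle)$ which is the identity on $L$. Then $A=\Theta^{-1}V(g)\Theta$ is a unitary on $N$. For $|n|\leq\kappa$ we have $A^n=V(g^n)$ on $L_4$, and hence $N_{m+1}A^n\subset N_m$ for $m\leq4$. Let $u$ be the unitary on $\C[\Y_i]$ which is $AV(g)^{-1}$ on $N$ and the identity on the complement of $N$, and put $T'=uT$. Since $u$ is the identity on the complement of $N_4$, we have $(T')^{\pm1}=A^{\pm1}$ on $N_0$. Thus $(T')^n=A^n$ on $N_1$ for $|n|\leq\kappa$, and the vectors in $N_1$ are $T'$-deep. Moreover, for $|n|\leq\kappa$ the unitaries $(T')^n$ and $T^n$ agree on the complement of $N_3$, so their difference has range in $N_3T^n\subset N_2$.

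Let $\wV'$ be obtained from $\wV$ by replacing $T$ with $T'$. In \eqref{induced} with $\gamma=s\in S$, the exponent $n$ is zero unless both $d$ and $d'$ lie in $W$. So the rows and columns of $\wV'(s)-\wV(s)$ are supported in the sets $(O_Y\cap YW)\times\{Y\}$. We add $O_Y\cap YW$ to $Z_Y$ for each $Y\in\Y_i$. Then (M1) holds for $\wV'$, and (M2) holds by the choice of $O_Y$ and Lemma~\ref{height}(c). Thus we have a model $V'$, and by construction
\begin{equation}\label{agree}
V'(s)=V(s)\quad\text{on $M_3$, for every $s\in S$.}
\end{equation}
The points of $O_Y\times\{Y\}$ are still safe, so \eqref{chart} holds for $V'$ and $T'$ when $v\in N_1$. In particular $V'(g)=A$ on $N_1$. By \eqref{levels} and \eqref{agree} we have $V'(g)=V(g)=A$ on $L_1$. Hence $V'(g)=A$ on all of $N$.

Now define $\Phi$ to be the identity on $M_1$, and define it on $R_1$ by
\[
v\rho(d)\Phi=v\Theta V'(d)\qquad(v\in N_1,\ d\in D).
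\]
Then $\Phi=\Theta$ on $N$, so we have (b) and (c). If $v\in L_3\ominus L_1$, then $v\Theta V'(d)=v\rho(d)$, so $\Phi$ is in fact the identity on $M_3$. Let $s\in S$. By \eqref{levels} and \eqref{agree}, $V(s)\Phi=\Phi V'(s)$ on $M_2$. If $v\in N_2$ and $ds=g^nd'$, then $vV(g^n)\in N_1$, and
\begin{align*}
v\rho(d)V(s)\Phi&=vV(g^n)\rho(d')\Phi=vV(g^n)\Theta V'(d')\\
&=v\Theta A^nV'(d')=v\Theta V'(ds)=v\rho(d)\Phi V'(s).
\end{align*}
Since $M=M_2\oplus R_2$, this proves (a).

Finally, let $\Psi$ be the identity on $M_1$, and put $v\rho(d)\Psi=v\Theta^{-1}V(d)$ for $v\in N_1$. The same calculation shows that $V'(\gamma)\Psi=\Psi V(\gamma)$. Both $\Phi\Psi$ and $\Psi\Phi$ are the identity on $M_1+N$, and by \eqref{chart} this subspace generates $M$ under either action. So $\Psi$ is an inverse for $\Phi$.
\end{proof}

The new inner product will be pulled back from $K_i$. Our last lemma provides the necessary embedding, using a convexity argument familiar from the theory of joint numerical ranges (compare \cite{MT}). We view a space with a unitary as a module over the ring $\R$ of Laurent polynomials. This is a principal ideal domain, so submodules of free $\R$-modules are free.

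\begin{lemma}\label{moments}
Let $U$ be a unitary with spectrum $\T$ on a separable Hilbert space $K$. Let $T$ be a unitary on an inner-product space $N$ of countable dimension, and suppose that $N$ is a free $\R$-module. Let $N'$ be a complemented proper submodule, and $J:N'\to K$ an isometric module map. Given a finite-dimensional subspace $L$ of $N$, a vector $\xi\in K$ and $\epsilon>0$, we can extend $J$ to an injective module map $J':N\to K$ which is isometric on $L$ and satisfies $\dist(\xi,NJ')<\epsilon$.
\end{lemma}

\begin{proof}
We first claim that if $I\subset\T$ is an open arc, $F\subset K$ is finite-dimensional and $P\subset K$ is a submodule of countable dimension, then the spectral subspace $K_I$ contains a unit vector $u\perp F$ such that $uf(U)\notin P$ for all nonzero $f\in\R$. The spectral subspace of every arc is infinite-dimensional, so we can choose disjoint subarcs $I_n$ of $I$ and unit vectors $v_n\in K_{I_n}\cap F^\perp$. Take an uncountable family of infinite sets $E$ of positive integers with pairwise finite intersections, and put $u_E=\sum_{n\in E}2^{-n}v_n$. A nonzero $f(U)$ annihilates only finitely many $v_n$, so the $u_E$ are independent over $\R$. Hence only countably many $u_E$ have a nonzero multiple in $P$, and the claim follows.

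The closure of $N'J$ reduces $U$, so we may assume that $\xi\perp N'J$. Let $L'$ be the projection of $L$ on $N'$. The module $N\ominus N'$ is free and nonzero. Choose a basis $b_1,b_2,\dots$ for it, and $m,n\geq1$, such that $L$ lies in the span of $L'$ and the vectors $b_aT^j$ with $a\leq m$ and $0\leq j\leq n$. Let $\mu(b)$ be the Gram matrix of these vectors $b_aT^j$, and define $\mu(e)$ similarly for $e\in K^m$.

These Gram matrices lie in the cone of positive semidefinite block Toeplitz matrices. That cone is generated by the matrices
\[
\mu(\omega,z)=\big(\omega^{j-j'}z_a\overline{z_{a'}}\big)\qquad(\omega\in\T,\ z\in\C^m).
\]
(Realise such a matrix as a Gram matrix, extend the partially defined shift to a unitary on the finite-dimensional span, and diagonalise.) By freeness, $\mu(b)$ is positive definite, and hence so is
\[
\nu=\mu(b)-\mu(\eta\xi,0,\dots,0)
\]
for some small $\eta>0$. Thus $\nu$ is an interior point, in the space of Hermitian block Toeplitz matrices, of the cone generated by finitely many $\mu(\omega_p,z_p)$. This remains true when the generators are moved slightly, so we may assume that the $\omega_p$ are distinct and are not eigenvalues of $U$. Now choose disjoint open arcs $I_p\ni\omega_p$ so short that
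\begin{enumerate}
\item[(i)] the projection of $\xi$ on $\bigoplus_pK_{I_p}$ has norm less than $\epsilon$, and
\item[(ii)] for any unit vectors $u_p\in K_{I_p}$, there are $t_p\geq0$ such that $\nu=\sum_pt_p\,\mu(z_{p,1}u_p,\dots,z_{p,m}u_p)$.
\end{enumerate}

Using the claim repeatedly, choose the $u_p$ orthogonal to $(L'J+\C\xi)U^j$ for $|j|\leq n$, and choose a vector $e_a$ for each basis element $b_a$ with $a>m$, in such a way that all these vectors are independent over $\R$ modulo $N'J+\xi\R$. For $a\leq m$ put
\[
e_a=\delta_{a,1}\,\eta\xi+\sum_pt_p^{1/2}z_{p,a}u_p,
\]
and extend $J$ by $b_aJ'=e_a$. Then $\mu(e)=\mu(b)$, and $e_aU^j\perp L'J$ for $a\leq m$ and $0\leq j\leq n$. So $J'$ is isometric on $L$. Since $\nu$ is positive definite, the $z_p$ with $t_p>0$ span $\C^m$. Thus the $e_a$ are independent over $\R$ modulo $N'J$, and $J'$ is injective. The closure of $NJ'$ reduces $U$, and so contains the spectral projection of $\eta^{-1}e_1$ on the complement of $\bigcup_pI_p$. By (i), this vector is within $\epsilon$ of $\xi$.
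\end{proof}

\begin{proof}[The end of the proof of Theorem~\ref{mainthm}]
Assume (a). We construct inductively models $V_n$ and linear bijections $\Phi_n:\C[G]\to M$ with $\rho(\gamma)\Phi_n=\Phi_nV_n(\gamma)$. These give invariant inner products $\langle v,w\rangle_n=\langle v\Phi_n,w\Phi_n\rangle$ on $\C[G]$. We also construct finite-dimensional subspaces $P_n$ of $\C[G]$, and for each $i$
\begin{itemize}
\item a subspace $N_{i,n}$ of $\C[G]$, zero for all but finitely many $i$, such that $N_{i,n}\Phi_n$ is a block of type $i$ for $V_n$;
\item a map $J_{i,n}:N_{i,n}\to K_i$ which is isometric for $\langle\cdot,\cdot\rangle_n$ and intertwines $\rho(g_i)$ and $U_i$.
\end{itemize}
We start with $V_0=\rho$, $\Phi_0=1$ and all the subspaces zero. List the triples $(i,\xi,\epsilon)$ in which $\xi$ belongs to a fixed countable dense subset of $K_i$ and $\epsilon>0$ is rational, and let $(i,\xi,\epsilon)$ be the $n$th.

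The closure of the set $q(Z)$ for the model $V_n$ contains only finitely many rational points. So there exists $x\in G$ such that $xS^n$ misses $q(Z)$, and then $\delta_xV_n(\gamma)=\delta_{x\gamma}$ for $|\gamma|\leq n$. Put
\[
P_{n+1}=P_n+\C[S^n]+\C[xS^n]\Phi_n^{-1}\quad\text{and}\quad w_n=\delta_x\Phi_n^{-1}.
\]
By Lemma~\ref{blocks} there is a block $N$ of type $i$ which contains $P_{n+1}\Phi_n$ and properly contains $N'=N_{i,n}\Phi_n$. Let $\Omega$ consist of the support of $P_{n+1}\Phi_n$ and the lines which support the blocks $N_{j,n}\Phi_n$ for $j\neq i$, and let $L$ be as in Lemma~\ref{surgery}.

Since $\Phi_n^{-1}$ embeds $N$ in the free $\C[H_i]$-module $\C[G]$, the module $N$ is free. So Lemma~\ref{moments} extends $\Phi_n^{-1}J_{i,n}$ to an injective intertwiner $J':N\to K_i$ which is isometric on $L$ and whose range comes within $\epsilon$ of $\xi$. Apply Lemma~\ref{surgery} to $[v,w]=\langle vJ',wJ'\rangle$ to get $V'$ and $\Phi$, and put
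\[
V_{n+1}=V',\quad\Phi_{n+1}=\Phi_n\Phi,\quad N_{i,n+1}=N\Phi_n^{-1},\quad J_{i,n+1}=\Phi_nJ'.
\]
Parts (a) and (c) of Lemma~\ref{surgery} show that these have the required properties. For $j\neq i$ we keep $N_{j,n+1}=N_{j,n}$ and $J_{j,n+1}=J_{j,n}$, which parts (a) and (b) allow us to do. Part (b) also shows that $\langle\cdot,\cdot\rangle_{n+1}=\langle\cdot,\cdot\rangle_n$ on $P_{n+1}$.

The $P_n$ increase to $\C[G]$, so each sequence $\langle v,w\rangle_n$ is eventually constant. The limit is an invariant inner product on $\C[G]$; let $V$ be the representation of $G$ on the completion. Each $i$ is treated infinitely often, so the $N_{i,n}$ increase to $\C[G]$. The maps $J_{i,n}$ extend one another, and together they define an isometry $J_i:\C[G]\to K_i$ with dense range which intertwines $\rho(g_i)$ and $U_i$. Thus $V(g_i)$ is unitarily equivalent to $U_i$. Finally, $w_n$ is a unit vector with $\langle w_nV(\gamma),w_n\rangle=0$ for $0<|\gamma|\leq n$, so $V$ weakly contains the regular representation.
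\end{proof}

\begin{cor}\label{cor-examples}
Let $G$ be a non-cyclic torsion-free hyperbolic group.
\begin{enumerate}
\item[(a)] There is a unitary representation of $G$ in which every element that is not a proper power acts as a bilateral shift of multiplicity one.
\item[(b)] There is a unitary representation $V$ of $G$ such that $V(g)$ is diagonalisable with simple eigenvalues for every $g\neq1$, and such that $V(g)$ and $V(h)$ share an eigenvalue only if $g$ and $h$ are conjugate.
\end{enumerate}
\end{cor}

\begin{proof}
Every $g\neq1$ is conjugate to a power of some $g_i$. For (a), take every $U_i$ to be the shift. For (b), take $U_i$ diagonal with eigenvalues $\omega_{i,1},\omega_{i,2},\dots$ dense in $\T$, where the whole family $\{\omega_{i,n}\}$ is multiplicatively independent.
\end{proof}

\begin{remark}
The theorem fails for $\Z^2$, since a unitary which commutes with a diagonal unitary with simple eigenvalues is itself diagonal. Nor can we in general take $V$ weakly \emph{equivalent} to the regular representation. Indeed, suppose that $G$ is free on $a$ and $b$, that $V$ factors through $C^*_r(G)$, and that $v$ is an eigenvector for $V(a)$. By a theorem of Paschke \cite{pas}, the state defined by $v$ vanishes off $\langle a\rangle$. So the vectors $vV(ba^n)$ are mutually orthogonal, and $V(a)$ is not diagonalisable.
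\end{remark}

\section{Hyperbolically embedded subgroups}\label{embedded}

In this section $G$ is any countable group, and $H_1,\dots,H_m$ are infinite subgroups. For $\Sigma\subset G$, consider the Cayley graph of $G$ on the alphabet $\Sigma\sqcup H_1\sqcup\dots\sqcup H_m$. For $Y\in G/H_i$, a \emph{$Y$-edge} is an edge with label in $H_i$ and ends in $Y$. The family $\{H_i\}$ is \emph{hyperbolically embedded} if, for some $\Sigma$, this graph is connected and hyperbolic, and for all $i$ and $n$ only finitely many elements of $H_i$ are joined to $1$ by a path of length at most $n$ with no $Y$-edge for $Y=H_i$. Examples include the peripheral subgroups of a relatively hyperbolic group, and the maximal virtually cyclic subgroup containing a pseudo-Anosov mapping class \cite{DGO}.

\begin{thm}\label{thm-filling}
Suppose that $\{H_1,\dots,H_m\}$ is a hyperbolically embedded family of infinite subgroups of $G$. Then there are finite sets $F_i\subset H_i\setminus\{1\}$ with the following property. For each $i$, let $U_i$ be a unitary representation of $H_i$ on a separable Hilbert space which has an infinite-dimensional subspace $E_i$ such that $E_iU_i(h)\perp E_i$ for all $h\in F_i$. Then there is a unitary representation of $G$ whose restriction to each $H_i$ is unitarily equivalent to $U_i$.
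\end{thm}

We need three known results. First, $G$ is the quotient of the free product $F(\Sigma)*H_1*\dots*H_m$ by relators of length at most some $r\geq4$, whose letters from $H_i$ lie in a finite symmetric set $S_i$ \cite[Theorem~4.24]{DGO}. We put $S=\{1\}\cup\Sigma^{\pm1}\cup\bigcup_iS_i$. Second, if a geodesic polygon with at most four sides contains exactly one $Y$-edge, then the label of that edge lies in a fixed finite set \cite[Lemma~2.4]{HO}.

The third result concerns a family of metric spaces $a$ with nonempty projections $\pi_a(b)\subset a$ for $b\neq a$. Write $d_a(b,b')=\diam(\pi_a(b)\cup\pi_a(b'))$. Suppose there is a constant $\theta_0$ such that the projections have diameter at most $\theta_0$, such that $d_a(b,b')>\theta_0$ implies $d_b(a,b')\leq\theta_0$, and such that for given $b,b'$ only finitely many $a$ have $d_a(b,b')>\theta_0$. Then the projections can be replaced by nonempty subsets of their $\theta_0$-neighbourhoods, equivariantly for any group of symmetries, so that afterwards $d_a(b,b')>11\theta_0$ implies $\pi_b(a)=\pi_b(b')$ \cite[Theorem~4.1 and Lemma~4.13]{BBFS}.

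Let $\Y=\bigsqcup_iG/H_i$. Give each $H_i$ a left-invariant metric with finite balls, and transport it to the cosets. The \emph{neighbours} of $x\in G$ are the points $xs$ for $s\in S$ and the cosets $xH_j\in\Y$.

\begin{lemma}\label{projections}
There are $\theta>0$ and a $G$-equivariant family of nonempty sets $\pi_Y(a)\subset Y$, for $Y\in\Y$ and $a\in(\Y\sqcup G)\setminus\{Y\}$, such that
\begin{enumerate}
\item[(a)] $d_Y(x,a)\leq\theta$ whenever $a\neq Y$ is a neighbour of $x$, and $\diam(\{x\}\cup\pi_Y(x))\leq\theta$ whenever $x\in Y$;
\item[(b)] if $d_{Y'}(Y,a)>\theta$, then $\pi_Y(a)=\pi_Y(Y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
View the elements of $G$ as one-point spaces, and start with nearest-point projections in the Cayley graph. Let $p,p'\in Y$ be nearest to the vertices $x,x'$. Geodesics from $x$ to $p$ and from $x'$ to $p'$ contain no $Y$-edge. So, by the polygon property, $p$ and $p'$ are uniformly close in $Y$ whenever $x$ and $x'$ are joined by an edge or a geodesic containing no $Y$-edge. This bounds the diameters of the projections and, since the $S_i$ are finite, gives (a). It also shows that if $d_Y(b,b')$ is large, then every geodesic from $b'$ to $b$ contains a $Y$-edge, which can happen for only finitely many $Y$. In that case a geodesic from $x\in b'$ to a nearest point $z\in b$ passes through some $y\in Y$, and $z$ is also nearest to $y$. So $\pi_b(b')$ meets $\pi_b(Y)$, and $d_b(Y,b')$ is uniformly bounded. The result quoted from \cite{BBFS} now gives (b), and (a) survives with a larger constant.
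\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-filling}]
Write $B_t$ for the closed ball of radius $t$ about $1$ in $H_i$, and increase $\theta$ so that $S_i\subset B_\theta$. Put $\tau=(4r+7)\theta$ and $F_i=B_{2\tau}\setminus\{1\}$. Choose $y_Y\in\pi_Y(1)$ for each $Y\in\Y$. We shall transplant a representation on $\ell^2(G\times\Y)$.

Fix $i$ for the moment, and write $H$, $U$, $E$ and $\pi$ for $H_i$, $U_i$, $E_i$ and $\pi_{H_i}$. Choose an orthonormal family $\{e_Y:Y\in G/H\}$ in $E$ which is orthogonal to an infinite-dimensional subspace $E'$ of $E$. The vectors $e_YU(h)$ for $h\in B_\tau$ are orthonormal and orthogonal to $E'$. So we can identify the space of $U$ with $K=\ell^2(G)$ in such a way that $e_YU(h)=\delta_{y_Yh}$ for $h\in B_\tau$. Then
\begin{equation}\label{tower}
\delta_yU(h)=\delta_{yh}\quad\text{whenever }y,yh\in y_YB_\tau.
\end{equation}

We claim that there are unitaries $w_P$ on $K$, indexed by the nonempty subsets $P$ of $H$ of diameter at most $\theta$, such that
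\begin{gather}
w_{hP}=\rho(h)w_PU(h)^{-1}\quad\text{for }h\in H,\label{w1}\\
\delta_yw_P=\delta_y\quad\text{whenever }\{y\}\cup yP\subset y_YB_{\tau-\theta}.\label{w2}
\end{gather}
In each $H$-orbit choose one $P$ containing $1$. Its stabiliser $A$ is a finite subgroup contained in $B_\theta$. By \eqref{tower}, $U|_A$ and $\rho|_A$ agree on the invariant subspace $\ell^2(\bigcup_Yy_YB_{\tau-\theta}A)$. On the orthogonal complement both contain infinitely many copies of the regular representation of $A$: for $\rho$ because $H$ is infinite, and for $U$ because of $E'$. So they are equivalent there. Thus there is a unitary $w_P$ which is the identity on that subspace and satisfies $\rho(a)w_P=w_PU(a)$ for $a\in A$. Now \eqref{w1} defines the other unitaries in the orbit, and \eqref{w2} follows from \eqref{tower}, because $h\in hP$.

Write $\delta_y\otimes z$ for the point mass at $(yz,yH)\in G\times G/H$, so that $v\rho(h)\otimes z=v\otimes hz$ for $v\in K$ and $h\in H$. By \eqref{w1}, the formula
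\[
(v\otimes z)\wV(\gamma)=vw_{\pi(z)}w_{\pi(z\gamma)}^{-1}\otimes z\gamma
\]
gives a well-defined unitary representation of $G$ on $\ell^2(G\times G/H)$. For each $j$ and each $h\in H_j$, define unitaries $\Gamma_j$ and $A_j(h)$ on the same space as follows. When $zH_j\neq H$ in $\Y$, put
\[
(v\otimes z)\Gamma_j=vw_{\pi(z)}w_{\pi(zH_j)}^{-1}\otimes z,\qquad(v\otimes z)A_j(h)=v\otimes zh.
\]
This leaves only the subspace $K\otimes1$ when $j=i$, and there we put
\[
(v\otimes1)\Gamma_i=vw_{\pi(1)}\otimes1,\qquad(v\otimes1)A_i(h)=vU(h)\otimes1.
\]
Using \eqref{w1} on this last subspace, we find that
\begin{equation}\label{gauge}
\wV(h)=\Gamma_jA_j(h)\Gamma_j^{-1}\quad\text{for }h\in H_j.
\end{equation}
We now take direct sums over $i$, and view all these operators as acting on $\ell^2(G\times\Y)$.

Let $Z_0$ be the set of $(x,Y)$ such that $d_Y(1,x)>\tau-2\theta$, and such that either $x\in Y$ or $\pi_Y(a)\neq\pi_Y(x)$ for some neighbour $a$ of $x$. At points outside $Z_0$, the operators $\wV(s)$, $\Gamma_j$ and $A_j(h)$, for $s\in S$ and $h\in S_j$, agree with $\rho(s)$, $1$ and $\rho(h)$. This is immediate if the second condition fails. If the first fails, write the point mass at $(x,Y)$ as $\delta_y\otimes z$, where $y=x$ if $x\in Y$ and $y\in\pi_Y(x)$ otherwise. By Lemma~\ref{projections}(a), $y$ and the projections of the neighbours of $x$ all lie in $y_YB_{\tau-\theta}$, so \eqref{tower} and \eqref{w2} apply. Since the operators are unitary, it follows that they are $Z$-perturbations for $Z=Z_0^{(1)}$.

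Next we check that $q$ is injective on $Z^{(2r)}$. If not, there are $(x,Y)$ and $(x',Y')$ in $Z_0$ with $Y\neq Y'$ and $x'\in xS^{4r+2}$. By Lemma~\ref{projections}, one of $d_Y(1,Y')$ and $d_{Y'}(1,Y)$ is at most $\theta$, and by symmetry we may assume it is the second. For every neighbour $a\neq Y'$ of $x$, including $x$ itself, we then have
\begin{align*}
d_{Y'}(Y,a)&\geq d_{Y'}(1,x')-d_{Y'}(1,Y)-d_{Y'}(x',x)-d_{Y'}(x,a)\\
&>\tau-2\theta-\theta-(4r+2)\theta-\theta=\theta.
\end{align*}
Thus $Y$ is not a neighbour of $x$, and by Lemma~\ref{projections}(b) every neighbour $a$ of $x$ has $\pi_Y(a)=\pi_Y(Y')$. This contradicts $(x,Y)\in Z_0$.

So Lemma~\ref{transplant} applies. Define a unitary representation $V$ of $F(\Sigma)*H_1*\dots*H_m$ on $\ell^2(G)$ by
\[
V(s)=\wV(s)^\flat\quad(s\in\Sigma),\qquad V(h)=\Gamma_j^\flat\,U_j(h)\,(\Gamma_j^\flat)^{-1}\quad(h\in H_j).
\]
The map $q$ carries $\{(x,xH_j):x\in G\}$ bijectively onto $G$, so $A_j(h)^\flat=U_j(h)$ for $h\in S_j$. Transplanting \eqref{gauge}, which is a relation of length four, gives $V(h)=\wV(h)^\flat$ for $h\in S_j$. Since $\wV$ satisfies the relators of $G$, Lemma~\ref{transplant} shows that $V$ does too. Thus $V$ is a representation of $G$, and it visibly has the required restrictions.
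\end{proof}

\begin{cor}\label{cor-weak}
Suppose that $H$ is an infinite hyperbolically embedded subgroup of $G$, and that $U$ is a unitary representation of $H$ on a separable Hilbert space which weakly contains the regular representation. Then $U$ extends to a unitary representation of $G$ on the same space.
\end{cor}

\begin{proof}
Let $F\subset H\setminus\{1\}$ be finite and symmetric. It suffices to find, orthogonal to any given finite-dimensional subspace $L$, a unit vector $e$ with $\langle eU(h),e\rangle=0$ for $h\in F$. For then we can choose a sequence of such vectors, each orthogonal to its predecessors and their $F$-translates, and apply Theorem~\ref{thm-filling} to their span.

The canonical map $C^*(U(H))\to C^*_r(H)$ vanishes on compact operators, because the regular representation of an infinite discrete group has no irreducible subrepresentation. By Glimm's lemma \cite[Lemma~II.5.1]{dav}, every state which vanishes on the compact operators is a limit of vector states given by a weakly null sequence. So each normalised positive definite function associated to the regular representation can be approximated on $F$ by one of the form $\langle uU(\cdot),u\rangle$, with $u$ a unit vector orthogonal to any prescribed finite-dimensional space.

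Consider the functions associated to the vectors $(\delta_1+\omega\delta_h)/\sqrt2$, where $h\in F$ and $\omega^4=1$. Their restrictions to $F$ have $0$ in the interior of their convex hull, in the real space of functions satisfying $\phi(h^{-1})=\overline{\phi(h)}$. Approximate them using unit vectors $u_p\perp L$, each orthogonal to its predecessors and their $F$-translates. If the approximations are close enough, some convex combination $\sum_pt_p\langle u_pU(\cdot),u_p\rangle$ vanishes on $F$, and we take $e=\sum_pt_p^{1/2}u_p$.
\end{proof}

\begin{remark}
Let $N_i$ be a normal subgroup of $H_i$ which misses $F_i$. Theorem~\ref{thm-filling} applies to infinite multiples of the regular representations of the groups $H_i/N_i$, and gives a representation of $G$ whose kernel meets each $H_i$ in $N_i$. So $H_i/N_i$ embeds in the quotient of $G$ by the normal closure of $\bigcup_iN_i$. This is the injectivity statement in the Dehn filling theorems of \cite{osin, GM, DGO}.
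\end{remark}

\end{document}
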